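\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\ch}{{\mathcal H}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Multiplicity vs. order of contact]{Multiplicity versus order of contact on real hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a point of Levi corank $d\geq2$ on a pseudoconvex hypersurface. We show that a singular type larger than $2k$ is detected by a curve of multiplicity at most $(k-1)^{d-1}$, and that a singular type at most $2k+2$ is attained by a curve of multiplicity at most $(k-1)k^{d-2}$. Both bounds are optimal for all $k\geq3$. The case $k=2$ of the first is a theorem of McNeal and Mernik. Without pseudoconvexity, curves of multiplicity at most $2$ detect a type larger than $4$ in every dimension. Bounds of the correct order are given for higher types.
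\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $p$ be a point on a smooth real hypersurface $\ch\subset\C^n$ with local defining function $r$. A \emph{curve} will be a germ of a non-constant holomorphic map $\gamma:(\C,0)\to(\C^n,p)$. We write $\nu(r\circ\gamma)$ for the order of vanishing of $r\circ\gamma$ at $0$, and $\nu(\gamma)$ for that of $\gamma-p$. The number $\nu(\gamma)$ is the \emph{multiplicity} of $\gamma$.

\begin{definition}\label{D:type}
The order of contact of $\gamma$ with $\ch$ is $O(\gamma)=\nu(r\circ\gamma)/\nu(\gamma)$. For $m\in\Z^+$ put
$$\Delta_1(p)=\sup_\gamma O(\gamma),\qquad \Delta_1^{[m]}(p)=\sup_{\nu(\gamma)\leq m}O(\gamma).$$
Thus $\Delta_1(p)$ is the singular type of D'Angelo \cite{DAngelo82}, and $\Delta_1^{[1]}(p)=\Delta_1^{reg}(p)$ is the regular type.
\end{definition}

McNeal and Mernik \cite{McNealMernik} proved that $\Delta_1(p)=\Delta_1^{reg}(p)$ when $\Delta_1^{reg}(p)\leq3$, and also when $\Delta_1^{reg}(p)=4$ and $\ch$ is pseudoconvex. Beyond these values singular curves cannot be avoided. We determine how singular they have to be.

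\begin{theorem}\label{T:psc}
Let $\ch\subset\C^n$ be pseudoconvex near $p$, and let $d$ be the dimension of the kernel of the Levi form at $p$. Let $k\geq2$ be an integer.
\begin{itemize}
\item[(i)] If $d\geq2$ and $\Delta_1(p)>2k$, then some curve of multiplicity at most $(k-1)^{d-1}$ has order of contact larger than $2k$.
\item[(ii)] If $d\geq2$ and $\Delta_1(p)\leq2k+2$, then $\Delta_1(p)$ is attained by a curve of multiplicity at most $(k-1)k^{d-2}$. Moreover $\frac12\Delta_1(p)$ is a fraction with denominator at most $(k-1)k^{d-2}$.
\item[(iii)] If $d\leq1$, then $\Delta_1(p)=\Delta_1^{reg}(p)$. If $d=2$ and $\Delta_1^{reg}(p)=2k$, then $\Delta_1(p)=\Delta_1^{[k-1]}(p)$.
\end{itemize}
For all $k\geq3$ and $2\leq d\leq n-1$, none of these bounds can be lowered. For $d\geq3$ there is no bound as in \emph{(iii)} that depends only on $n$ and the regular type.
\end{theorem}

A finite regular type on a pseudoconvex hypersurface is even. So (i) gives a test for equality at every regular type: if $\Delta_1^{reg}(p)=2k$, the two types agree exactly when no curve of multiplicity at most $(k-1)^{d-1}$ has contact larger than $2k$. When $k=2$ this bound is $1$, and we recover the pseudoconvex theorem of \cite{McNealMernik}. By (iii), a pseudoconvex point of regular type $6$ in $\C^3$ has integer or infinite singular type. The case $d\leq1$ is well known and is included for completeness.

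Our second theorem has no positivity hypothesis.

\begin{theorem}\label{T:gen}
Let $\ch\subset\C^n$, $n\geq3$, be a smooth real hypersurface, let $p\in\ch$, and let $T\geq2$ be an integer.
\begin{itemize}
\item[(i)] If $\Delta_1(p)>T$, then $\Delta_1^{[m]}(p)>T$, where
$$m=1\ \text{ if }T\leq3,\qquad m=2\ \text{ if }T=4,\qquad m=(T-1)^{n-2}\ \text{ if }T\geq5.$$
\item[(ii)] If $\Delta_1(p)\leq T+1$, then $\Delta_1(p)$ is attained by a curve of multiplicity at most $(T-1)T^{n-3}$.
\item[(iii)] If $n=3$ and $\Delta_1^{reg}(p)=T\geq3$, then $\Delta_1(p)=\Delta_1^{[T-2]}(p)$.
\item[(iv)] If $\Delta_1^{reg}(p)=4$ and the Levi form at $p$ has eigenvalues of both signs, then $\Delta_1(p)=4$.
\end{itemize}
\end{theorem}

The case $T\leq3$ of (i) is the other half of the theorem in \cite{McNealMernik}. The value $m=2$ for $T=4$ is optimal in every dimension, and (iii) is optimal for every $T$. For fixed $n$, the bounds in (i) and (ii) are optimal up to a factor that tends to $1$ as $T\to\infty$. We have not found the exact optimum for non-pseudoconvex hypersurfaces when $n\geq4$ and $T\geq5$. The natural guess for (i), namely $(T-2)^{n-2}$, is false. All the examples are in Section \ref{S:examples}.

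Most earlier work gives conditions under which non-singular curves suffice. This is so for convex domains \cite{McNeal92, BoasStraube92}, for pseudoconvex Reinhardt domains \cite{FIK96}, and for hypersurfaces that are non-degenerate with respect to a Newton polyhedron \cite{Kamimoto}. D'Angelo \cite{DAngelo18} weakened pseudoconvexity in the type $4$ theorem to his property PS. Theorem \ref{T:psc} also holds under that hypothesis; see Remark \ref{R:PS}.

The idea of replacing $\ch$ by ideals of holomorphic functions is due to D'Angelo \cite{DAngelo82}, and Section \ref{S:psc} uses a variant of it. For an ideal, the singular type is the \L ojasiewicz exponent \cite{LT}. McNeal and N\'emethi \cite{McNealNemethi} located a curve that computes it in two variables, and Heier and Lazarsfeld \cite{HeierLazarsfeld} did so in any dimension. P\l oski \cite{Ploski} showed that a non-integer exponent of a finite map of $\C^d$ has the form $k+b/a$ with $0<b<a<k^{d-1}$; see \cite{FGGP} for ideals in two variables. As a by-product we replace his bound by the optimal one, $a\leq(k-1)k^{d-2}$; see Remark \ref{R:Loj}.

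\section{Notation}\label{S:notation}

Throughout, $p=0$. Let $\co_d$ be the ring of holomorphic germs at $0\in\C^d$ and $\fm$ its maximal ideal. For a curve $\gamma$, a smooth germ $f$ and an ideal $I\subset\co_d$, set
$$v_\gamma(f)=\frac{\nu(f\circ\gamma)}{\nu(\gamma)},\qquad v_\gamma(I)=\min_{f\in I}v_\gamma(f).$$
These numbers are infinite or are integer multiples of $1/\nu(\gamma)$. We drop the subscript when the curve is clear.

The \emph{tangent line} of $\gamma$ is spanned by its first non-zero Taylor coefficient. If $f\in\co_d$ has order $\ord f$ at $0$, then $v_\gamma(f)\geq\ord f$. Equality holds exactly when the initial form of $f$ does not vanish on the tangent line. We put $\ord I=\min_{f\in I}\ord f$. Branches of analytic curves are always parameterized injectively.

We use B\'ezout's inequality in the following form: a family of polynomials of degree at most $k$ on $\C^N$ has at most $k^N$ isolated common zeros (see \cite[Example 12.3.1]{Fulton}).

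A monomial $z^\alpha\bar z^\beta$ has \emph{bidegree} $(|\alpha|,|\beta|)$. It is \emph{mixed} if $\alpha\neq0\neq\beta$, and \emph{pure} otherwise. Fix an integer $L\geq3$. Take the holomorphic part of the Taylor polynomial of $r$ of degree $L-1$ as the last coordinate. This gives coordinates $(z,z_n)\in\C^{n-1}\times\C$ in which the Taylor series of $r-2\re z_n$ has no pure terms of degree less than $L$. In particular
\begin{equation}\label{E:normal}
r(z,0)=\rho(z)+O(|z|^L),
\end{equation}
where $\rho$ is a real polynomial of degree less than $L$ with only mixed terms. The part of $\rho$ of bidegree $(1,1)$ is the Levi form at $0$. A curve $\eta$ in $\C^{n-1}$ is regarded as lying in $\{z_n=0\}$, so that
\begin{equation}\label{E:trunc}
\min\{O(\eta),L\}=\min\{v_\eta(\rho),L\}.
\end{equation}

\begin{lemma}\label{L:tangential}
Let $\gamma=(\gamma',\gamma_n)$ be a curve with $O(\gamma)>1$. Then $\nu(\gamma')=\nu(\gamma)$ and $v_{\gamma'}(\rho)\geq\min\{O(\gamma),L\}$.
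\end{lemma}

\begin{proof}
Put $\tau=\min\{O(\gamma),L\}$. Below degree $L\nu(\gamma)$, the holomorphic terms of $r\circ\gamma$ are those of $\gamma_n$. Hence $v_\gamma(z_n)\geq\tau>1$. Both assertions follow, since $r(\gamma)-r(\gamma',0)=O(|\gamma_n|)$.
\end{proof}

\section{Examples}\label{S:examples}

Every example has the form $r=2\re z_n+\rho(z)$ with $\rho$ a mixed polynomial. By Lemma \ref{L:tangential} only curves in $\C^{n-1}$ need be considered. The coordinates of $\C^{n-1}$ are written $(x,y_1,y_2,\dots,u)$, where the vector $u$ may be absent. When $v(x)=1$ we write $v(y_j)=1+\sigma_j$. If $\sigma_j$ is finite, its denominator divides the multiplicity.

\subsection{Pseudoconvex examples}

Here $\rho=\sum|f_j|^2+|u|^2$, with $f_j$ a polynomial in $(x,y_1,\dots,y_{d-1})$ of order at least $2$. The Levi corank is $d$, and the order of contact is twice the least of the numbers $v(f_j)$ and $v(u_i)$. Let $k\geq3$ and $d\geq2$.
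\medskip

{\bf Claim 1.} Let $f_1=y_1^{k-1}-x^k$ and $f_j=y_j^{k-1}-x^{k-2}y_{j-1}$ for $2\leq j\leq d-1$. Then $\Delta_1^{reg}(0)=2k$ and $\Delta_1(0)=\infty$. Every curve with contact larger than $2k$ has multiplicity divisible by $(k-1)^{d-1}$.

\begin{proof}
Suppose all $v(f_j)>k$ and all $v(u_i)>k$. The initial forms of the $f_j$ vanish on the tangent line, so that line is the $x$-axis. From $v(f_1)>v(x^k)$ we get $\sigma_1=1/(k-1)$. Inductively $v(x^{k-2}y_{j-1})\leq k<v(f_j)$, so the two terms of $f_j$ have the same order and $\sigma_j=\sigma_{j-1}/(k-1)$. Thus $\sigma_{d-1}=(k-1)^{1-d}$.

The monomial curve with these exponents annihilates every $f_j$, and the $x$-axis has contact $2k$.
\end{proof}

{\bf Claim 2.} Let $a=(k-1)k^{d-2}$. Let $f_1=y_1^{k-1}-x^k$ and $f_j=y_j^k-x^{k-1}y_{j-1}$ for $2\leq j\leq d-1$. Let $f_d=x^{k-1}y_1$ if $d=2$, and $f_d=y_1y_{d-1}^{k-1}$ if $d\geq3$. Then $\frac12\Delta_1(0)=k+b/a$ with $0<b<a$ and $\gcd(a,b)=1$. Hence every curve attaining the type has multiplicity divisible by $a$.

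\begin{proof}
Suppose that the contact is larger than $2\big(k+\frac1{k-1}\big)$. As in Claim 1, the tangent line is the $x$-axis, $\sigma_1=1/(k-1)$, and $\sigma_j=\sigma_{j-1}/k$. So $\sigma_{d-1}=1/a$ and $v(f_d)=k+b/a$, where $b=1$ if $d=2$ and $b=k^{d-2}+k-1$ if $d\geq3$.

Therefore $\frac12\Delta_1(0)\leq\max\{k+\frac1{k-1},k+\frac ba\}=k+\frac ba$, and the monomial curve gives equality. For $d\geq3$ we have $b\equiv-1\pmod k$ and $b\equiv1\pmod{k-1}$. Also $b<a$, because $k-1<(k-2)k^{d-2}$.
\end{proof}

{\bf Claim 3.} Let $d\geq3$ and $a\geq2$. Let $f_1=y_1^2+y_2^3+x^5$, $f_2=y_2^a-x^{2a+1}$, and $f_j=y_j^2$ for $3\leq j\leq d-1$. Then $\Delta_1^{reg}(0)=10$ and $\Delta_1(0)=\infty$, but $\Delta_1^{[a-1]}(0)\leq4a+2$.

\begin{proof}
A curve with contact larger than $\max\{10,2a\}$ is tangent to the $x$-axis. If its contact exceeds $4a+2$, then $v(y_2)=2+1/a$, so $a$ divides its multiplicity.

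Now take a non-singular curve with contact larger than $10$. From $f_1$ and the $f_j$ with $j\geq3$ we see that $v(y_j)\geq2$ for all $j$, so $v(x)=1$. The order of $y_1^2$ is even or infinite, so $v(f_1)\leq5$, a contradiction. The $x$-axis has contact $10$. Finally, the $d-1$ functions $f_j$ of $d$ variables vanish on a curve through $0$.
\end{proof}

Claims 1--3 prove the optimality statements in Theorem \ref{T:psc}.

\subsection{Examples without pseudoconvexity}

For $T=4$ the next example is a variant of the one in \cite[\S3]{McNealMernik}.
\medskip

{\bf Claim 4.} Let $T\geq4$ and $\rho=2\re\big[(y^{T-2}-x^{T-1})\bar x+y^{T-1}\bar y\big]+|u|^2$, where $y=y_1$. Then $\Delta_1^{reg}(0)=T<\Delta_1(0)$. Every curve with contact larger than $T$ has multiplicity divisible by $T-2$.

\begin{proof}
Let such a curve have leading term $(x_0,y_0,u_0)t^M$. The coefficient of $|t|^{2M}$ shows that $u_0=0$. The terms of degree $M$ in $\bar t$ then show that
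$$v\big(\bar x_0(y^{T-2}-x^{T-1})+\bar y_0\,y^{T-1}\big)>T-1.$$
This forces $x_0\neq0$, then $y_0=0$, and then $\sigma_1=1/(T-2)$. The curve $(t^{T-2},t^{T-1},0)$ has contact larger than $T$, and the $x$-axis has contact $T$.
\end{proof}

Now let $N=n-2\geq2$ and $T>8N$, and use the coordinates $(x,y_1,\dots,y_N)$. For $1\leq i\leq2N$ let $P_i=g_i\bar h_i$, where $h_i$ is a holomorphic monomial of degree $2i-1$ and $g_i$ is a holomorphic polynomial of order at least $T-2i$. Put $\rho=2\re\sum P_i$.

Along a curve of multiplicity $M$, consider a monomial of $P_i$ of total degree less than $(T+1)M$. Its degree in $\bar t$ lies in $[(2i-1)M,(2i+1)M)$. Every monomial of $\bar P_j$ has degree at least $(4N+1)M$ in $\bar t$. So no cancellation occurs, and
\begin{equation}\label{E:windows}
\min\{v(\rho),T+1\}=\min\{v(P_1),\dots,v(P_{2N}),T+1\}.
\end{equation}

{\bf Claim 5.} Put $a=\prod_{j=1}^N(T-2j)$. The $P_i$ can be chosen so that $T<\Delta_1(0)<T+1$ and every curve with contact larger than $T$ has multiplicity divisible by $a$.

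\begin{proof}
For $1\leq j\leq N$ put $D_j=T-2j$ and $b_j=2(N+j)-1$. Take
$$g_1=y_1^{D_1}-x^{D_1+1},\qquad g_j=y_j^{D_j}-x^{D_j-1}y_{j-1}\quad(2\leq j\leq N),$$
together with $h_j=x^{2j-1}$ and $P_{N+j}=y_j^{T-b_j}\bar y_j^{\,b_j}$.

By \eqref{E:windows}, $v(\rho)>T$ if and only if $v(y_j)>1$ and $v(g_j)>D_j+1$ for all $j\leq N$. As in Claim 1, this forces $\sigma_j=1/(D_1\cdots D_j)$. Then $v(P_{2N})=T+T/a<T+1$, and the monomial curve has exactly this contact.
\end{proof}

{\bf Claim 6.} For $n=4$ and $T>16$, the $P_i$ can be chosen so that the least multiplicity of a curve with contact larger than $T$ is $T^2-3T+1$. This exceeds $(T-2)^2$.

\begin{proof}
Take
$$P_1=(y_1y_2^{T-3}-x^{T-1})\bar x,\quad P_2=y_1^{T-4}\bar y_1^3,\quad P_3=xy_2^{T-7}\bar y_2^5,\quad P_4=y_2^{T-7}\bar y_2^7,$$
and put $D=T-2$. By \eqref{E:windows}, $v(\rho)>T$ forces $v(x)=1$ and
$$\sigma_1+(D-1)\sigma_2=1,\qquad(D+1)\sigma_1>1,\qquad D\sigma_2>1.$$
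Thus $1/D<\sigma_2<D/(D^2-1)$. Write $\sigma_2=j/M$, where $M$ is the multiplicity. Then
$$M=(D^2-1)(jD-M)+D\big(MD-j(D^2-1)\big)\geq D^2+D-1=T^2-3T+1.$$
Equality holds for the monomial curve with $\sigma_1=D/M$ and $\sigma_2=(D+1)/M$.
\end{proof}

\section{Curves of small multiplicity for ideals}\label{S:ideals}

In this section $d\geq2$. The first lemma is the curve selection theorem of \cite{HeierLazarsfeld}. We include a proof, which rests on the normalized blow-up as in \cite{LT}.

\begin{lemma}\label{L:generic}
Let $I\subset\co_d$ be generated by polynomials $f_1,\dots,f_s$ that have an isolated common zero at $0$. Let $g_1,\dots,g_{d-1}$ be generic linear combinations of them. Then some one-dimensional component of $\{g_1=\dots=g_{d-1}=0\}$ has a branch $\eta$ at $0$ with $v_\eta(I)\geq v_\gamma(I)$ for every curve $\gamma$.
\end{lemma}

\begin{proof}
Let $\pi:Y\to U$ be the normalized blow-up of $I$ over a small neighborhood $U$ of $0$. For each component $E$ of the divisor $\pi^{-1}(0)$, let $a_E$ and $b_E$ be the orders of $I$ and of $\fm$ along $E$. Fix $E$ such that $a/b=a_E/b_E$ is largest.

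If $\phi$ is a local generator of $I\co_Y$, then $(z_j\circ\pi)^a/\phi^b$ has no polar divisor. It is therefore holomorphic, because $Y$ is normal. As $\pi$ is proper, $|z|^a\leq C\max|f_i|^b$ near $0$. Hence $v_\gamma(I)\leq a/b$ for all $\gamma$.

The map $[f_1:\dots:f_s]$ is finite on $E$, and $\dim E=d-1$. So the preimage in $Y$ of a generic linear subspace of codimension $d-1$ meets $E$ in a non-empty finite set of general points of $E$. Near such a point, $Y$ and $E=\{e=0\}$ are smooth, and $I\co_Y=(e^a)$, $\fm\co_Y=(e^b)$. There the preimage is one-dimensional and is not contained in $E$. The projection $\eta$ of any of its branches has $v_\eta(I)=a/b$.
\end{proof}

\begin{proposition}\label{P:ideals}
Let $I\subset\co_d$ be a proper ideal, $\gamma$ a curve with tangent line $\lambda$, and $k\geq2$ an integer.
\begin{itemize}
\item[(a)] If $v_\gamma(I)>k$, there is a curve $\eta$ with tangent line $\lambda$ such that $\nu(\eta)\leq(k-1)^{d-1}$ and $v_\eta(I)>k$.
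\item[(b)] There is a curve $\eta$ with $\nu(\eta)\leq(k-1)k^{d-2}$ and $v_\eta(I)\geq\min\{v_\gamma(I),k+1\}$.
\item[(c)] Let $d=2$ and $v_\lambda(I)\leq k<v_\gamma(I)$. Then $\ord I\leq k-1$. For any integer $L>k$, let $g$ be a generic linear combination of polynomial generators of $I+\fm^L$. Then $\{g=0\}$ has a branch $\eta$ with $v_\eta(I)\geq\min\{v_\gamma(I),L\}$, and $\nu(\eta)\leq\ord g=\ord I$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $f_1,\dots,f_s$ generate $I$, and let $f_{i,j}$ be the homogeneous part of $f_i$ of degree $j$.

(a) Choose linear coordinates $(x,y)\in\C\times\C^{d-1}$ in which $\lambda$ is the $x$-axis. Put $w=y/x$ and
$$G_i(x,w)=\sum_{j=1}^{k-1}x^{j-k}f_{i,j}(1,w)+f_{i,k}(1,0).$$
Along any curve $\eta$ tangent to $\lambda$, both $w$ and $x^{-k}f_i-G_i$ tend to $0$. So $v_\eta(I)>k$ if and only if $G=(G_1,\dots,G_s)$ tends to $0$ along $\eta$. The point of this reformulation is that $G$ has degree at most $k-1$ in $w$.

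Let $X\subset\C\times\C^{d-1}\times\C^s$ be the closure of the graph of $G$ over $\{x\neq0\}$. It is an irreducible variety of dimension $d$. It contains the origin, because $v_\gamma(I)>k$. Since $X\cap\{x=0\}$ has dimension $d-1$, there are linear forms $\ell_1,\dots,\ell_{d-1}$ in the last $d-1+s$ variables that have only finitely many common zeros on it.

Let $\Gamma$ be an irreducible component of $X\cap\{\ell_1=\dots=\ell_{d-1}=0\}$ through the origin. Then $\dim\Gamma\geq1$, while $\Gamma\cap\{x=0\}$ is finite. So $\Gamma$ is an algebraic curve on which $x$ is not constant. For generic $x_0$, the points of $\Gamma$ over $x_0$ are isolated solutions $w$ of
$$\ell_i\big(w,G(x_0,w)\big)=0,\qquad1\leq i\leq d-1.$$
There are at most $(k-1)^{d-1}$ of these. Hence $x(t)$ vanishes to order at most $(k-1)^{d-1}$ on a branch $(x(t),w(t),G(t))$ of $\Gamma$ at the origin. Take $\eta(t)=(x(t),x(t)w(t))$.

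(b) Truncating the $f_i$ at degree $k$ does not change $\min\{v_\eta(I),k+1\}$ for any $\eta$. So assume that $\deg f_i\leq k$.

If $0$ is an isolated common zero of the $f_i$, take the component $\Gamma$ and its branch $\eta$ from Lemma \ref{L:generic}. Otherwise, adjoin generic linear forms to the $f_i$ until their zero set has dimension $1$ at $0$. Let $\Gamma$ be a component through $0$, and $\eta$ a branch of $\Gamma$ at $0$; now $v_\eta(I)=\infty$.

In both cases $v_\eta(I)\geq v_\gamma(I)$, and $\Gamma$ is a one-dimensional irreducible component of the zero set of a family $\mathcal F$ of polynomials of degree at most $k$. Cutting with a generic hyperplane shows that $\delta=\deg\Gamma\leq k^{d-1}$. Let $M=\nu(\eta)$. If $\Gamma$ is a line, then $M=1$.

If it is not, the cone over $\Gamma$ with vertex $0$ is an irreducible surface containing $\Gamma$. Some $g\in\mathcal F$ does not vanish identically on this cone. So some homogeneous part $g_j$ of $g$ does not vanish identically on $\Gamma$. Take the least such $j$. On $\Gamma$ we have $g_j=-\sum_{i>j}g_i$. Therefore $j\leq k-1$ and $\nu(g_j\circ\eta)\geq(j+1)M$. On the other hand $\nu(g_j\circ\eta)\leq j\delta$ by B\'ezout's theorem. Thus
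$$M\leq\frac j{j+1}\,\delta\leq\frac{k-1}k\,k^{d-1}.$$

(c) Choose $f\in I$ with $v_\lambda(f)\leq k$. Then $\ord f\leq k$. If $\ord f=k$, the initial form of $f$ is non-zero on $\lambda$, and $v_\gamma(f)=k$. This is excluded, so $\ord I\leq k-1$. The rest is Lemma \ref{L:generic} applied to $I+\fm^L$.
\end{proof}

\begin{remark}\label{R:Loj}
Suppose that the \L ojasiewicz exponent $\sup_\gamma v_\gamma(I)$ lies in $(k,k+1)$, where $k\geq3$. By (b), its denominator is at most $(k-1)k^{d-2}$. The map $(f_1,\dots,f_d)$ of Claim 2 shows that this denominator occurs.
\end{remark}

\section{Proof of Theorem \ref{T:psc}}\label{S:psc}

\subsection{A basis adapted to a curve}\label{SS:basis}

Nothing in this subsection requires pseudoconvexity. Let $\rho$ be as in \eqref{E:normal}, and let $\gamma$ be a curve in $\C^{n-1}$. Consider the space of holomorphic polynomials of degree less than $L$ without constant term. By Gaussian elimination it has a basis $\{e_i\}$ in which the finite numbers among the $\nu(e_i\circ\gamma)$ are distinct. Since $\rho$ is mixed, we can write
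\begin{equation}\label{E:basis}
\rho=\sum_{i,j}c_{ij}\,e_i\bar e_j,\qquad c_{ij}\in\C.
\end{equation}
Those functions $(e_i\bar e_j)\circ\gamma$ that are not identically zero have distinct initial monomials in $t,\bar t$. Consequently
\begin{equation}\label{E:pairs}
v_\gamma(\rho)=\min\{v_\gamma(e_i)+v_\gamma(e_j):c_{ij}\neq0\}.
\end{equation}

\subsection{Pseudoconvexity}

We need the following result from \cite[Proposition 2, p.~138]{DAngeloBook}.

\begin{proposition}\label{P:PS}
Let $\ch$ be pseudoconvex near $0$. Let $\eta$ be a curve with $1<\nu(r\circ\eta)<\infty$, and suppose that $r\circ\eta$ has no pure terms of degree at most $\nu(r\circ\eta)$. Then $\nu(r\circ\eta)$ is an even number $2K$, and the coefficient of $|t|^{2K}$ in $r\circ\eta$ is not zero.
\end{proposition}

By \eqref{E:normal}, this applies to every curve $\eta$ in $\C^{n-1}$ with $O(\eta)<L$. It lets us attach to each curve a single ideal in $d$ variables.

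\begin{proposition}\label{P:reduce}
Let $\ch$ be pseudoconvex near $0$, with Levi corank $d$ at $0$. Let $\gamma$ be a curve with $O(\gamma)>2$, and put $\tau=\min\{O(\gamma),L\}$. Then there are a $d$-dimensional complex submanifold $\Sigma\subset\C^{n-1}$ through $0$, a proper ideal $I\subset\co_{\Sigma,0}$, and a curve $\gamma_0$ in $\Sigma$ such that $v_{\gamma_0}(I)\geq\tau/2$ and
\begin{equation}\label{E:reduce}
O(\eta)\geq\min\{2v_\eta(I),L\}\qquad\text{for every curve $\eta$ in $\Sigma$.}
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{L:tangential} we may assume that $\gamma$ lies in $\C^{n-1}$ and $v_\gamma(\rho)\geq\tau$. Let $I_0\subset\co_{n-1}$ be generated by those $e_i$ for which $v_\gamma(e_i)\geq\tau/2$. By \eqref{E:pairs},
\begin{equation}\label{E:oneof}
c_{ij}\neq0\quad\Longrightarrow\quad e_i\in I_0\ \text{ or }\ e_j\in I_0.
\end{equation}

Let $\eta$ be any curve in $\C^{n-1}$, and suppose that $O(\eta)<\min\{2v_\eta(I_0),L\}$. By Proposition \ref{P:PS}, $\rho\circ\eta$ contains a term $|t|^{2K}$ with $K<\nu(\eta)v_\eta(I_0)$. But by \eqref{E:oneof}, each monomial of $\rho\circ\eta$ has degree at least $\nu(\eta)v_\eta(I_0)$ in $t$ or in $\bar t$. This contradiction proves \eqref{E:reduce} for $I_0$ and all curves in $\C^{n-1}$.

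Let $W$ be the common kernel of the differentials at $0$ of the elements of $I_0$. By \eqref{E:basis} and \eqref{E:oneof}, the Levi form restricts to zero on $W$. It is semi-definite, so $W$ lies in its kernel and $\dim W\leq d$. Hence $I_0$ contains $n-1-d$ functions with independent differentials. Complete them to a coordinate system. Let $\Sigma$ be their zero set, let $I=I_0|_\Sigma$, and let $\gamma_0$ be the coordinate projection of $\gamma$ to $\Sigma$.

Since $v_\gamma(I_0)\geq\tau/2>1$, the projection has the same multiplicity as $\gamma$. Composing a function with the projection changes it by an element of $I_0$. So $v_{\gamma_0}(I)\geq\tau/2$.
\end{proof}

\subsection{The three bounds}

Take $L\geq2k+3$. Given $\gamma$ with $O(\gamma)>2$, take $\tau$, $\Sigma$, $I$ and $\gamma_0$ from Proposition \ref{P:reduce}, and identify $\Sigma$ with a neighborhood of $0$ in $\C^d$.

(i) If $O(\gamma)>2k$, then $v_{\gamma_0}(I)>k$. Proposition \ref{P:ideals}(a) gives $\eta$ with $\nu(\eta)\leq(k-1)^{d-1}$ and $v_\eta(I)>k$. By \eqref{E:reduce}, $O(\eta)>2k$.

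(ii) We may assume that $\Delta_1(0)>2$. Now $\tau=O(\gamma)\leq2k+2$. Proposition \ref{P:ideals}(b) and \eqref{E:reduce} give a curve $\eta$ in $\Sigma$ with $\nu(\eta)\leq(k-1)k^{d-2}$ and $O(\eta)\geq O(\gamma)$. Since $O(\eta)\leq2k+2<L$, the number $\nu(r\circ\eta)$ is even. So $\frac12O(\eta)$ is a fraction in $[1,k+1]$ with denominator at most $(k-1)k^{d-2}$. There are finitely many such fractions, and the largest one that occurs is $\frac12\Delta_1(0)$.

(iii) If $d=0$, the curve $\gamma_0$ cannot exist, so both types equal $2$. If $d=1$, then $\Sigma$ is itself a non-singular curve with contact at least $\min\{O(\gamma),L\}$, and $L$ is arbitrary.

Let $d=2$, $\Delta_1^{reg}(0)=2k$ and $O(\gamma)>2k$. The tangent line $\lambda$ of $\gamma_0$, taken in the coordinates of $\Sigma$, is a non-singular curve. So $v_\lambda(I)\leq k$ by \eqref{E:reduce}. Proposition \ref{P:ideals}(c) gives $\eta$ with $\nu(\eta)\leq k-1$ and $O(\eta)\geq\min\{O(\gamma),L\}$. Let $L\to\infty$. This completes the proof of Theorem \ref{T:psc}. \qed

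\begin{remark}\label{R:PS}
Pseudoconvexity was used in two ways: through the semi-definiteness of the Levi form at $0$, and through Proposition \ref{P:PS} for curves in $\C^{n-1}$ with $O(\eta)<L$. Property PS of \cite{DAngelo18} supplies both for all large $L$. So Theorem \ref{T:psc} holds under that property.
\end{remark}

\section{Proof of Theorem \ref{T:gen}}\label{S:gen}

Take $L\geq T+2$. By Lemma \ref{L:tangential} and \eqref{E:trunc}, we may work with $\rho$ and with curves in $\C^{n-1}$.

\subsection{Products}

Given a curve $\gamma$, write $\rho$ as in \eqref{E:basis}. Let $J\subset\co_{n-1}$ be generated by the holomorphic products $e_ie_j$ for which $c_{ij}\neq0$. By \eqref{E:basis} and \eqref{E:pairs},
\begin{equation}\label{E:J}
v_\gamma(J)=v_\gamma(\rho),\qquad v_\eta(\rho)\geq v_\eta(J)\quad\text{for every curve }\eta.
\end{equation}
Apply Proposition \ref{P:ideals} to $J$, with $k=T$ and $d=n-1$. Part (a) gives (i) for $T=2$ and for $T\geq5$. Part (b) gives (ii), since bounded fractions with bounded denominators form a finite set.

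For (i) with $T=3$, suppose that $v_\gamma(\rho)>3$. Apply Proposition \ref{P:ideals}(a) with $k=2$ to the ideal $\{f:v_\gamma(f)>2\}$. We get a non-singular curve $\eta$ with the same tangent line as $\gamma$. For this curve, $v_\gamma(f)>2$ implies $v_\eta(f)\geq3$, and $v_\gamma(f)>1$ implies $v_\eta(f)\geq2$. If $c_{ij}\neq0$, then either one of $v_\gamma(e_i)$, $v_\gamma(e_j)$ exceeds $2$, or both exceed $1$. In each case $v_\eta(e_ie_j)\geq4$. So $v_\eta(\rho)\geq4$.

For (iii), let $v_\gamma(\rho)>T$, and let $\lambda$ be the tangent line of $\gamma$. By \eqref{E:J}, $v_\lambda(J)\leq T$. Take $g$ and $\eta$ from Proposition \ref{P:ideals}(c), so that $\ord g=\ord J\leq T-1$. As $L$ is arbitrary, it suffices to show that $\nu(\eta)\leq T-2$. This is clear unless $\ord J=T-1$ and the initial form of the generic $g$ is a power of a linear form.

In that case, the parts of degree $T-1$ of the elements of $J$ form a linear space consisting of $(T-1)$-st powers. Since $T-1\geq2$, this space is spanned by a single power $y^{T-1}$. The linear form $y$ vanishes on $\lambda$, because $v_\gamma(J)>T$. Now consider a generator $e_ie_j$ of $J$.
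\begin{itemize}
\item If it has order $T-1$, the initial forms of \emph{both} factors are multiples of powers of $y$. So $v_\lambda(e_ie_j)\geq(T-1)+2$.
\item If it has order $T$, its initial form vanishes on $\lambda$, because $v_\gamma(e_ie_j)>T$. So $v_\lambda(e_ie_j)\geq T+1$.
\end{itemize}
Hence $v_\lambda(J)>T$, a contradiction. This proves (iii).

\subsection{A lemma on cubic forms}

It remains to treat $T=4$. The following lemma replaces an arbitrary multiplicity by $2$.

\begin{lemma}\label{L:cubic}
Let $s$ be a polynomial of bidegree $(2,1)$ on $\C^d$. Assume that $\partial s$ and $\partial\bar s$ are linearly dependent at every zero of $s$. Let $w(t)$ be a $\C^d$-valued holomorphic polynomial of degree less than $M$ such that
\begin{equation}\label{E:wind}
s(w(t))=\beta t^M+O(|t|^{M+1}),\qquad\beta\neq0.
\end{equation}
Then there is a holomorphic polynomial $\tilde w(t)$ with $\tilde w(0)=w(0)$ and $s(\tilde w(t))=\beta t^2+O(|t|^3)$.
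\end{lemma}

\begin{proof}
Put $c=w(0)$. Let $S(y,\zeta)$ and $S^*(y,\zeta)$ be the holomorphic polynomials that equal $s$ and $\bar s$ when $\zeta=\bar y$. They have bidegrees $(2,1)$ and $(1,2)$.

\smallskip
\noindent{\it Step 1: $S$ and $S^*$ are coprime.}
Suppose not. The conjugate of a common factor is again a common factor. Comparing bidegrees, we find $s=\ell H$ with $\ell$ linear and $H$ a real-valued Hermitian form. The lowest-order part of $H\circ w$ is real-valued and divides $t^M$, so it is constant. Then $\ell\circ w$ has order exactly $M$. This is impossible for a polynomial of degree less than $M$.

Thus $W=\{S=S^*=0\}$ has pure codimension $2$ in $\C^{2d}$. Let $Z=\{s=0\}$, and let $Z_0$ be the set of $y\in Z$ for which $(y,\bar y)$ is a regular point of $W$. Then $Z_0$ is a real-analytic manifold of real codimension $2$ in $\C^d$. The real algebraic set $Z\setminus Z_0$ has codimension at least $3$.

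\smallskip
\noindent{\it Step 2: zeros of non-zero degree lie on complex hypersurfaces.}
Let $y\in Z_0$, and let $W_1$ be the component of $W$ through $(y,\bar y)$. It is invariant under $(y,\zeta)\mapsto(\bar\zeta,\bar y)$. Restrict $s$ to a real-analytic disc transversal to $Z_0$ at $y$, and suppose that this map has non-zero local degree. We claim that $W_1=X\times\bar X$ for an irreducible hypersurface $X\subset\C^d$.

Suppose first that the projection of $W_1$ to the first factor is not dense, and let $X$ be its closure. Then $W_1\subset X\times\bar X$, and the claim follows by counting dimensions.

Suppose instead that the projection is dense. Let $\mu$ be the intersection multiplicity of $S$ and $S^*$ along $W_1$. It can be computed on any complex surface transversal to $W_1$ at a regular point of $W$. At a general point of $W_1$ we may use a plane in a fiber of the projection. On that plane $S$ has degree at most $1$ and $S^*$ has degree at most $2$. Hence $\mu\leq2$.

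The complexification of the disc is also a transversal surface. So on the disc, $s$ is a map germ $(\R^2,0)\to(\R^2,0)$ of multiplicity $\mu\leq2$, and its rank is at least $1$. A germ of positive rank can be put in the form
\begin{equation}\label{E:rank1}
(\xi_1,\xi_2)\mapsto(\xi_1,\phi(\xi_1,\xi_2)).
\end{equation}
Its multiplicity is the order of $\phi(0,\cdot)$. Its degree is $0$ if that order is even and $\pm1$ if it is odd. Therefore $\mu=1$, and $ds$ has real rank $2$ at the points of $Z$ near $y$.

By hypothesis, $\partial s$ and $\partial\bar s$ vanish on a common complex hyperplane at each of these points. That hyperplane must be $\ker ds$. So near $y$ the manifold $Z$ has complex tangent spaces, and it is a complex hypersurface $X'$. Then $X'\times\bar X'$ is an open piece of $W_1$. This contradicts the density of the projection and proves the claim.

Call an irreducible hypersurface $X$ \emph{special} if $X\times\bar X\subset W$. There are finitely many special hypersurfaces, and each is a cone contained in $Z$.

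\smallskip
\noindent{\it Step 3: counting zeros.}
Choose $\epsilon$ so small that $s\circ w$ has winding number $M$ on $|t|=\epsilon$, and that the disc $w(\{|t|\leq\epsilon\})$ misses the special hypersurfaces that do not contain $c$. For almost every small $\delta\in\C^d$, the disc $w+\delta$ misses $Z\setminus Z_0$ and is transversal to $Z_0$. The local degrees of $s(w(t)+\delta)$ at its zeros add up to $M$. By Step 2, only zeros on special hypersurfaces through $c$ contribute. In particular there is at least one such hypersurface.

Suppose there is exactly one, that it is a hyperplane $\{\ell=0\}$, and that $ds$ does not vanish identically on it. For almost every $\delta$ the disc avoids the zeros of $ds$ on this hyperplane. By \eqref{E:rank1}, each zero then contributes at most $1$. But the polynomial $\ell(w(t)+\delta)$ has fewer than $M$ zeros, a contradiction. So one of the following two cases holds.

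\smallskip
\noindent{\it Case 1: some special hypersurface $X$ has degree at least $2$.}
Then $X$ spans $\C^d$. Since $S$ is linear in $\zeta$, it vanishes on $X\times\C^d$. So $s=q\bar\ell$ with $q$ a holomorphic quadratic form and $\ell$ linear. The holomorphic terms of \eqref{E:wind} show that $\ell(c)\neq0$ and $q(c)=0$.

If $dq(c)\neq0$, take $\tilde w=c+w't^2$ with $dq(c)(w')\,\overline{\ell(c)}=\beta$. If $dq(c)=0$, take $\tilde w=c+w't$ with $q(w')\,\overline{\ell(c)}=\beta$.

\smallskip
\noindent{\it Case 2: $s$ vanishes on two hyperplanes $\{\ell=0\}$ and $\{\ell'=0\}$ through $c$, or to second order on one such hyperplane.}
In the latter event put $\ell'=\ell$. Using $\ell$ and $\ell'$ as coordinates and inspecting monomials, we find
$$s=\ell\ell'\bar h+h'\ell\bar\ell'+h''\ell'\bar\ell$$
for some linear forms $h,h',h''$. Neither $\ell\circ w$ nor $\ell'\circ w$ vanishes identically, since $s\circ w$ does not. Let $at^j$ and $a't^{j'}$ be their leading terms. The holomorphic terms of \eqref{E:wind} give $j+j'=M$ and $aa'\overline{h(c)}=\beta$. The mixed terms of degree $M$ give
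$$h'(c)\,a\bar a'\,t^j\bar t^{j'}+h''(c)\,a'\bar a\,t^{j'}\bar t^j=0.$$
Setting $t=1$ yields $h'(c)a\bar a'+h''(c)a'\bar a=0$. Choose $w'$ with $\ell(w')=a$ and $\ell'(w')=a'$. Then $\tilde w=c+w't$ has the required property.
\end{proof}

\subsection{Type 4: multiplicity two suffices}

Suppose that $v_\gamma(\rho)>4$ for some curve $\gamma$, of multiplicity $M$, and that no non-singular curve has contact larger than $4$. We show that the Levi form is semi-definite and that some curve of multiplicity $2$ has contact larger than $4$. This proves (iv) and the case $T=4$ of (i).

Choose linear coordinates $z=(u,y)$, with $y\in\C^d$, in which the Levi form is $\Lambda(u,u)=\sum\epsilon_j|u_j|^2$ and $\epsilon_j=\pm1$. Adding a quadratic form to each $u_j$ removes the cubic terms of bidegree $(2,1)$ that contain $\bar u_j$. So we may assume that
\begin{equation}\label{E:quartic}
\rho=\Lambda(u,u)+2\re\big(f(z)\cdot\bar y\big)+2\re C(z)+Q(z)+O(|z|^5).
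\end{equation}
Here $f$ is a $d$-tuple of holomorphic quadratic forms, $C$ has bidegree $(3,1)$, and $Q$ is real of bidegree $(2,2)$.

\smallskip
\noindent{\it The Levi form is semi-definite.}
For $\eta(t)=at+bt^2+b't^3$, the coefficients of $t\bar t$, $t^2\bar t$, $t^2\bar t^2$ and $t^3\bar t$ in $\rho\circ\eta$ are
\begin{gather*}
\Lambda(a_u,a_u),\qquad\Lambda(b_u,a_u)+f(a)\cdot\bar a_y,\qquad\Lambda(b_u,b_u)+2\re\big(f(a)\cdot\bar b_y\big)+Q(a),\\
\Lambda(b'_u,a_u)+df(a)(b)\cdot\bar a_y+C(a).
\end{gather*}
If $a\neq0$ and all four vanish, then $\eta$ is non-singular with contact larger than $4$.

Suppose that $\Lambda$ is indefinite. If $f\not\equiv0$, then $f$ cannot vanish on the real hypersurface $\{\Lambda(a_u,a_u)=0,\ a_u\neq0\}$. Choose $a$ on it with $f(a)\neq0$. Choosing $b_u$, $b_y$ and $b'_u$ in turn makes the other three coefficients vanish.

If $f\equiv0$, let $a,b,b'$ be the coefficients of $t^M,t^{2M},t^{3M}$ in $\gamma$. The four expressions are then the coefficients of $t^M\bar t^M$, $t^{2M}\bar t^M$, $t^{2M}\bar t^{2M}$ and $t^{3M}\bar t^M$ in $\rho\circ\gamma$, so they vanish.

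Either way we have a contradiction. After changing the sign of $r$ if necessary, $\Lambda(u,u)=|u|^2$.

\smallskip
\noindent{\it A curve of multiplicity two.}
Put $s(y)=f(0,y)\cdot\bar y$. Consider any curve of the form
\begin{equation}\label{E:shape}
u=u_0t^{2m}+O(t^{2m+1}),\qquad y=t^m\big(w(t)+bt^m\big)+O(t^{2m+1}),
\end{equation}
where $w$ is a polynomial with $w(0)=c\neq0$. Its multiplicity is $m$. Along it, \eqref{E:quartic} gives
\begin{equation}\label{E:expand}
\rho=2\re\Big[t^{2m}\bar t^m\big(s(w(t))+\alpha t^m\big)\Big]+\alpha'|t|^{4m}+O(|t|^{4m+1}),
\end{equation}
where
\begin{align*}
\alpha&=\partial s(c)(b)+df(0,c)(u_0,0)\cdot\bar c+C(0,c),\\
\alpha'&=2\re\partial\bar s(c)(b)+|u_0|^2+Q(0,c).
\end{align*}
The numbers $\alpha$ and $\alpha'$ depend only on $(c,b,u_0)$, and not on $m$.

Take $m=1$ and $w\equiv c$. Since no non-singular curve has contact larger than $4$, we obtain:
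\begin{equation}\label{E:none}
\text{there is no $(c,b,u_0)$ with $c\neq0$ and $s(c)=\alpha=\alpha'=0$.}
\end{equation}
If $\partial s$ and $\partial\bar s$ were independent at a zero $c$ of $s$, we could solve $\alpha=\alpha'=0$ for $b$. So $s$ satisfies the first hypothesis of Lemma \ref{L:cubic}.

Now return to $\gamma$. Suppose that its $u$-component has order $j<2M$. Then $|u|^2$ produces a term $|t|^{2j}$ with $2j<4M$. No other term of \eqref{E:quartic} can cancel it, since each of their monomials has degree at least $2M$ in $t$ or in $\bar t$. This contradicts $v_\gamma(\rho)>4$. Hence $\gamma$ has the form \eqref{E:shape}, with $m=M$ and $\deg w<M$.

Every monomial inside the square bracket of \eqref{E:expand} then has degree at least $2M$ in $t$ and degree less than $2M$ in $\bar t$. So the bracket, its conjugate and $|t|^{4M}$ have no monomial in common. It follows that
$$\alpha'=0,\qquad s(w(t))=-\alpha t^M+O(|t|^{M+1}).$$
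In particular $s(c)=0$, and then $\alpha\neq0$ by \eqref{E:none}. Lemma \ref{L:cubic} gives $\tilde w$ with $\tilde w(0)=c$ and $s(\tilde w(t))=-\alpha t^2+O(|t|^3)$. Put
$$\eta(t)=\big(u_0t^4,\ t^2(\tilde w(t)+bt^2)\big),$$
with the same $u_0$ and $b$ as for $\gamma$. By \eqref{E:expand} with $m=2$, we have $\rho\circ\eta=O(|t|^9)$. Thus $\nu(\eta)=2$ and $O(\eta)>4$. This completes the proof of Theorem \ref{T:gen}. \qed

\end{document}
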